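\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kr}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof for the rational Leech problem]
{A short proof of the state space formulas for the rational Leech problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frazho, ter Horst and Kaashoek showed that a solvable Leech problem $GX=K$,
$\|X\|_\infty\le1$, with stable rational data has a stable rational solution
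that can be written down from a state space realization of the data. We give
a short, self-contained proof of their two main theorems. The outer spectral
factor, the inner function and their realizations are replaced by one
quadratic minimization problem and a dimension count.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Let $G$ and $K$ be rational matrix functions, of sizes $m\times p$ and
$m\times q$, whose poles all lie outside the closed unit disc. Such functions
are called \emph{stable}, and we write $G\in\fR H^\infty_{m\times p}$ and
$K\in\fR H^\infty_{m\times q}$. The \emph{Leech problem} asks for a
$p\times q$ matrix function $X$, analytic on the open unit disc $\BD$, with
\begin{equation}\label{Leech}
G(z)X(z)=K(z)\quad(z\in\BD)\qquad\text{and}\qquad\|X\|_\infty\le1.
\end{equation}
By a theorem of Leech \cite{Leech}, it is solvable precisely when the block
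Toeplitz operators $T_G$ and $T_K$ satisfy
\begin{equation}\label{pos}
T_GT_G^*-T_KT_K^*\ge0.
\end{equation}

That rational data admit a rational solution was proved by Trent
\cite{Trent}, through a reduction to polynomial data, and by ter Horst
\cite{tH}, through spectral factorization. Frazho, ter Horst and Kaashoek
\cite{FtHK} turned the second method into state space formulas. Their later
treatment \cite{FtHK2} by commutant lifting requires the operator in
\eqref{pos} to be strictly positive. The purpose of this note is to give a
short elementary proof of the two main theorems of \cite{FtHK}.

The data enter through a realization
\begin{equation}\label{real}
\begin{bmatrix}G(z)&K(z)\end{bmatrix}
=\begin{bmatrix}D_1&D_2\end{bmatrix}
+zC(I_n-zA)^{-1}\begin{bmatrix}B_1&B_2\end{bmatrix}.
\end{equation}
We assume that the eigenvalues of the $n\times n$ matrix $A$ lie in $\BD$ and
that the observability operator
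\[
W=\begin{bmatrix}C\\CA\\CA^2\\\vdots\end{bmatrix}:\BC^n\to\ell^2_+(\BC^m)
\]
is one-to-one. Every minimal realization, which is what \cite{FtHK} assumes,
has these two properties. For a matrix $B_j$ with $n$ rows we put
$P_j=\sum_{\nu\ge0}A^\nu B_jB_j^*A^{*\nu}$, the controllability Gramian of
$\{A,B_j\}$. The first result is Theorem 1.1 of \cite{FtHK}.

\begin{thm}\label{thm1}
Let $G$ and $K$ be given by \eqref{real}, and suppose that \eqref{pos} holds.
Then for some $r\le m$ there is a function $F\in\fR H^\infty_{m\times r}$,
\begin{equation}\label{defF}
F(z)=D_3+zC(I_n-zA)^{-1}B_3,
\end{equation}
with the following properties:
\begin{itemize}
\item[\textup{(i)}] $T_GT_G^*-T_KT_K^*-T_FT_F^*=W(P_3+P_2-P_1)W^*$;
\item[\textup{(ii)}] $P_3+P_2-P_1\ge0$.
\end{itemize}
The operator in \textup{(i)} is therefore nonnegative and of rank at most
$n$. Moreover,
\begin{equation}\label{circle}
G(z)G(z)^*-K(z)K(z)^*-F(z)F(z)^*=0\qquad(|z|=1).
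\end{equation}
\end{thm}

In \cite{FtHK}, which follows \cite{tH}, one takes an outer spectral factor
$\Phi$ of
\begin{equation}\label{defR}
R(z)=G(z)G(1/\bar z)^*-K(z)K(1/\bar z)^*,
\end{equation}
obtains an inner function $\Theta$ from the Beurling--Lax theorem, and puts
$F=\Phi^*\Theta$. Realizations of $\Phi$, $\Theta$ and $F$ are derived in
turn, and (ii) then needs a separate block operator argument. We work in the
opposite order and begin with the matrix in (ii). There are three steps.
\begin{enumerate}
\item Minimize $\|T_G^*f\|^2-\|T_K^*f\|^2$ subject to $W^*f=y$. The infimum
is $\inn{Zy}{y}$ for a matrix $Z\ge0$.
\item Split off the first coordinate of $f$. This produces a nonnegative
matrix of order $m+n$ and rank at most $m$, whose factor supplies $D_3$ and
$B_3$.
\item Make three substitutions in the resulting identity. They give
$Z=P_3+P_2-P_1$, item (i), and \eqref{circle}.
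\end{enumerate}
Only orthogonal projections, square roots of nonnegative operators and linear
algebra are used. In particular, we rely neither on Leech's theorem nor on
any factorization theorem for matrix functions.

The technique in the first two steps is classical. It is the dynamic
programming approach to the Kalman--Yakubovich--Popov lemma and the Lur'e
equations; see Willems \cite{Wil} and, for discrete time, Megretski
\cite{Meg}. In operator language $WZW^*$ is a shorted operator, or Schur
complement \cite{AT}, and Dritschel and Woerdeman \cite{DW} used Schur
complements in a similar way to prove the operator Fej\'er--Riesz theorem.
Our contribution is the observation that this technique can be applied to the
operator in \eqref{pos} itself, and that it then yields all of
Theorem~\ref{thm1} at once. The key step in \cite{Meg}, finiteness of the
infimum, becomes trivial, and (ii) holds by construction.

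The second result, Theorem 1.2 of \cite{FtHK}, converts $F$ into a solution
of \eqref{Leech} of McMillan degree at most $n$.

\begin{thm}\label{thm2}
Let $G$ and $K$ be given by \eqref{real}, and let $F$ be any function of the
form \eqref{defF} with properties \textup{(i)} and \textup{(ii)}. Put
$Y=W^*W=\sum_{\nu\ge0}A^{*\nu}C^*CA^\nu$ and $\Upsilon=(P_3+P_2-P_1)^{1/2}$.
Then
\begin{align}
U&=\begin{bmatrix}\Upsilon Y\Upsilon&\Upsilon YB_1\\
B_1^*Y\Upsilon&D_1^*D_1+B_1^*YB_1\end{bmatrix}^+\times\nonumber\\
&\qquad\times\begin{bmatrix}\Upsilon YA\Upsilon&\Upsilon YB_2&\Upsilon YB_3\\
D_1^*C\Upsilon+B_1^*YA\Upsilon&D_1^*D_2+B_1^*YB_2&D_1^*D_3+B_1^*YB_3
\end{bmatrix}\label{defU}
\end{align}
is a partial isometry. If it is partitioned as
\[
U=\begin{bmatrix}\alpha&\beta_1&\beta_2\\\gamma&\delta_1&\delta_2\end{bmatrix}:
\BC^n\oplus\BC^q\oplus\BC^r\to\BC^n\oplus\BC^p,
\]
then the rational functions
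\[
X(z)=\delta_1+z\gamma(I_n-z\alpha)^{-1}\beta_1,\qquad
\Psi(z)=\delta_2+z\gamma(I_n-z\alpha)^{-1}\beta_2
\]
are stable, and $GX=K$, $G\Psi=F$, $\|X\|_\infty\le1$, $\|\Psi\|_\infty\le1$.
\end{thm}

For this theorem we keep the method of \cite{FtHK}, the lurking isometry
argument of Ball and Trent \cite{BT}. We shorten it by working directly with
Taylor coefficients.

\begin{remark}
The value $r=0$ is allowed, and then $F$ is absent. The function $R$ may be
singular on the unit circle $\BT$, or vanish identically; the proofs make no
case distinction.
\end{remark}

The minimization problem is treated in Section~\ref{secmin}, and
Sections~\ref{secproof1} and~\ref{secproof2} prove the two theorems. The rest
is not needed for the proofs. Section~\ref{seccomp} shows how to compute $F$
and that it agrees with the function constructed in \cite{FtHK}.
Section~\ref{secex} contains an example.

\medskip
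\noindent\textbf{Some terminology and notation.}
We split a sequence $f\in\ell^2_+(\BC^m)$ as $f=(u,g)$, where $u\in\BC^m$ is
its first entry and $g=S^*f$ is its backward shift. For
$\Omega(z)=\sum_{\nu\ge0}\Omega_\nu z^\nu$, the operator $T_\Omega$ has the
lower triangular block matrix $[\Omega_{i-j}]_{i,j\ge0}$. A \emph{hermitian
form} is a function $v\mapsto\inn{Hv}{v}$ with $H=H^*$; it determines $H$. The
Moore--Penrose inverse of a finite rank operator $V$ is denoted by $V^+$. Thus
$V^+=(V^*V)^+V^*$, and $VV^+$ and $V^+V$ are the orthogonal projections onto
$\im V$ and $\im V^*$.

\section{A quadratic minimization problem}\label{secmin}

Of the data, only $A$ and $C$ are needed in this section. As $W$ is
one-to-one, $W^*$ maps onto $\BC^n$. From the definition of $W$ we have
\begin{equation}\label{recW}
W^*f=C^*u+A^*W^*g\qquad\bigl(f=(u,g)\bigr).
\end{equation}

\begin{prop}\label{propmin}
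Let $L\ge0$ be a bounded operator on $\ell^2_+(\BC^m)$, and let $h$ be a
hermitian form on $\BC^m\oplus\BC^n$ such that
\begin{equation}\label{recL}
\inn{Lf}{f}=h(u,W^*g)+\inn{Lg}{g}\qquad\bigl(f=(u,g)\bigr).
\end{equation}
Define
\begin{equation}\label{defsigma}
\sigma(y)=\inf\{\inn{Lf}{f}\mid W^*f=y\}\qquad(y\in\BC^n).
\end{equation}
Then $\sigma(y)=\inn{Zy}{y}$ for a matrix $Z\ge0$. Furthermore, there are
matrices $D_3$ and $B_3$ with $r\le m$ columns such that, for all $u\in\BC^m$
and $x\in\BC^n$,
\begin{equation}\label{lure}
h(u,x)+\sigma(x)-\sigma(C^*u+A^*x)=\|D_3^*u+B_3^*x\|^2.
\end{equation}
\end{prop}

\begin{proof}[\bf Proof]
\textsc{Part 1: the matrix $Z$.}
Let $J$ be a linear right inverse of $W^*$. The constraint $W^*f=y$ says that
$f\in Jy+\kr W^*$. So $\sigma(y)$ is the squared distance from $L^{1/2}Jy$ to
the linear manifold $L^{1/2}\kr W^*$. That is,
$\sigma(y)=\|\Pi L^{1/2}Jy\|^2$, where $\Pi$ is the orthogonal projection onto
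$(L^{1/2}\kr W^*)^\perp$. Take $Z=J^*L^{1/2}\Pi L^{1/2}J$.

\smallskip\noindent\textsc{Part 2: positivity.}
For $v=(u,x)$ write $\theta v=C^*u+A^*x$. The left side of \eqref{lure} equals
$\inn{Mv}{v}$ for a hermitian matrix $M$ of order $m+n$. In \eqref{defsigma}
put $f=(u,g)$, and take the infimum first over all $g$ with a given value
$x=W^*g$, and then over $(u,x)$. By \eqref{recW} and \eqref{recL},
\[
\sigma(y)=\inf\{h(u,x)+\sigma(x)\mid C^*u+A^*x=y\}.
\]
Subtracting $\sigma(y)$ from both sides gives
\begin{equation}\label{bellman}
\inf\{\inn{Mv}{v}\mid\theta v=y\}=0\qquad\text{for every }y\in\BC^n.
\end{equation}
Each $v$ is admissible for $y=\theta v$, so $M\ge0$.

\smallskip\noindent\textsc{Part 3: the rank.}
By \eqref{bellman}, the affine subspace $\{M^{1/2}v\mid\theta v=y\}$ of
$\BC^{m+n}$ has distance zero to the origin. It is closed, so it contains the
origin. Hence $\theta$ maps $\kr M$ onto $\BC^n$. It follows that
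$\dim\kr M\ge n$, and therefore $r:=\rank M\le m$. Now factor
\begin{equation}\label{factM}
M=\begin{bmatrix}D_3\\B_3\end{bmatrix}\begin{bmatrix}D_3^*&B_3^*\end{bmatrix}
\end{equation}
with $r$ columns in the first factor. This is \eqref{lure}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secproof1}

A function $\Omega(z)=D+zC(I_n-zA)^{-1}B$ has Taylor coefficients
$D,CB,CAB,\dots$. Splitting off the first coordinate, we get
$T_\Omega=\left[\begin{smallmatrix}D&0\\WB&T_\Omega\end{smallmatrix}\right]$,
and so
\begin{equation}\label{recT}
\|T_\Omega^*f\|^2=\|D^*u+B^*W^*g\|^2+\|T_\Omega^*g\|^2
\qquad\bigl(f=(u,g)\bigr).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
By \eqref{pos} and \eqref{recT}, Proposition~\ref{propmin} applies to
\[
L=T_GT_G^*-T_KT_K^*,\qquad
h(u,x)=\|D_1^*u+B_1^*x\|^2-\|D_2^*u+B_2^*x\|^2.
\]
It provides $Z\ge0$, $D_3$ and $B_3$ such that, with $\sigma(y)=\inn{Zy}{y}$,
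\begin{multline}\label{key}
\|D_1^*u+B_1^*x\|^2-\|D_2^*u+B_2^*x\|^2-\|D_3^*u+B_3^*x\|^2\\
=\sigma(C^*u+A^*x)-\sigma(x).
\end{multline}
Define $F$ by \eqref{defF}. We make three substitutions in \eqref{key}.

\smallskip\noindent\textsc{Part 1.}
Take $u=0$. This gives $Z-AZA^*=B_3B_3^*+B_2B_2^*-B_1B_1^*$. Multiply by
$A^\nu$ on the left and by $A^{*\nu}$ on the right, and sum over $\nu\ge0$.
Since $A^\nu\to0$, we obtain $Z=P_3+P_2-P_1$. This proves (ii).

\smallskip\noindent\textsc{Part 2.}
For $f=(u,g)$ take $x=W^*g$. By \eqref{recW} and \eqref{recT}, identity
\eqref{key} then says that the operator $\Delta=L-T_FT_F^*-WZW^*$ satisfies
$\inn{\Delta f}{f}=\inn{\Delta S^*f}{S^*f}$. Iterating,
\[
\inn{\Delta f}{f}=\inn{\Delta S^{*k}f}{S^{*k}f}\to0\qquad(k\to\infty).
\]
Thus $\Delta=0$, which is (i).

\smallskip\noindent\textsc{Part 3.}
For $|z|=1$ take $x=\bar zy$, where $y=(I_n-\bar zA^*)^{-1}C^*u$. Then
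$C^*u+A^*x=y$ and $\sigma(x)=\sigma(y)$, so the right side of \eqref{key}
vanishes. The left side is $\|G(z)^*u\|^2-\|K(z)^*u\|^2-\|F(z)^*u\|^2$. This
proves \eqref{circle}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{secproof2}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
\textsc{Part 1: the partial isometry.}
Consider the finite rank operators
\[
V_1=\begin{bmatrix}0&D_1\\W\Upsilon&WB_1\end{bmatrix},\qquad
V_2=\begin{bmatrix}C\Upsilon&D_2&D_3\\WA\Upsilon&WB_2&WB_3\end{bmatrix}
\]
with values in $\BC^m\oplus\ell^2_+(\BC^m)=\ell^2_+(\BC^m)$. Property (i)
states that
\[
\|T_G^*f\|^2=\|\Upsilon W^*f\|^2+\|T_K^*f\|^2+\|T_F^*f\|^2
\]
for every $f=(u,g)$. Subtract the same identity for $g$. By \eqref{recW} and
\eqref{recT} the result is $\|V_1^*f\|^2=\|V_2^*f\|^2$. Hence
$V_1V_1^*=V_2V_2^*$, and in particular $\im V_1=\im V_2$.

Since $Y=W^*W$, formula \eqref{defU} reads
$U=(V_1^*V_1)^+V_1^*V_2=V_1^+V_2$. Therefore
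\[
V_1U=V_2,\qquad UU^*=V_1^+V_1V_1^*(V_1^+)^*=V_1^+V_1.
\]
The last operator is an orthogonal projection, so $U$ is a partial isometry.

\smallskip\noindent\textsc{Part 2: the functions $X$ and $\Psi$.}
Put $\Lambda(z)=C(I_n-zA)^{-1}\Upsilon$. Comparing Taylor coefficients, we see
that $V_1U=V_2$ means
\begin{equation}\label{lurk}
\begin{bmatrix}z\Lambda(z)&G(z)\end{bmatrix}U
=\begin{bmatrix}\Lambda(z)&K(z)&F(z)\end{bmatrix}\qquad(z\in\BD).
\end{equation}
Fix $z\in\BD$ and $w=(w_1,w_2)\in\BC^q\oplus\BC^r$. As $\|\alpha\|\le1$, we may
define
\[
\xi=(I_n-z\alpha)^{-1}(\beta_1w_1+\beta_2w_2),\qquad
\eta=X(z)w_1+\Psi(z)w_2.
\]
Then $U(z\xi,w)=(\xi,\eta)$. Because $U$ is a contraction,
$\|\xi\|^2+\|\eta\|^2\le|z|^2\|\xi\|^2+\|w\|^2$, and so $\|\eta\|\le\|w\|$.
Applying \eqref{lurk} to the vector $(z\xi,w)$ and cancelling
$z\Lambda(z)\xi$ gives $G(z)\eta=K(z)w_1+F(z)w_2$. Thus $GX=K$, $G\Psi=F$ and
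$\|\begin{bmatrix}X&\Psi\end{bmatrix}\|_\infty\le1$. Finally, a rational
function that is bounded on $\BD$ has no pole in the closed disc, so $X$ and
$\Psi$ are stable.
\end{proof}

\section{Computation of $F$ and the strictly positive case}\label{seccomp}

We assume \eqref{pos} and keep the notation of Section~\ref{secproof1}.
Written out, the matrix $M$ in \eqref{factM} is
\[
M(Z)=\begin{bmatrix}
D_1D_1^*-D_2D_2^*-CZC^*&D_1B_1^*-D_2B_2^*-CZA^*\\
B_1D_1^*-B_2D_2^*-AZC^*&B_1B_1^*-B_2B_2^*+Z-AZA^*
\end{bmatrix}.
\]
So $F$ is known once $Z$ is known, and $Z$ has a finite dimensional
description.

\begin{prop}\label{propLMI}
The matrix $Z$ is the largest hermitian $Z'$ with $M(Z')\ge0$. If $R$ is
strictly positive on $\BT$, then $Z=Q^{-1}+P_2-P_1$, where $Q=W^*T_R^{-1}W$
and $T_R$ is the Toeplitz operator with symbol $R$.
\end{prop}

\begin{proof}[\bf Proof]
Suppose that $M(Z')\ge0$. Factor $M(Z')$ as in \eqref{factM}, with any number
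of columns, and let $F'$ be the corresponding function \eqref{defF}. Then
\eqref{key} holds for these new matrices, and Part 2 of the proof of
Theorem~\ref{thm1} gives $L-WZ'W^*=T_{F'}T_{F'}^*\ge0$. Hence
$\inn{Z'y}{y}\le\inn{Lf}{f}$ whenever $W^*f=y$, that is, $Z'\le Z$.

Next we use the standard identity $T_{GG^*}=T_GT_G^*+H_GH_G^*$, where $H_G$ is
the Hankel operator $W\begin{bmatrix}B_1&AB_1&\cdots\end{bmatrix}$, and its
analogue for $K$. They give $T_R=L+W(P_1-P_2)W^*$. Since $P_3=Z+P_1-P_2$, it
follows that
\begin{equation}\label{P3}
\inn{P_3y}{y}=\inf\{\inn{T_Rf}{f}\mid W^*f=y\}.
\end{equation}
If $R$ is strictly positive on $\BT$, then $T_R$ is strictly positive. The
vector $f=T_R^{-1}WQ^{-1}y$ satisfies $W^*f=y$ and $T_Rf\perp\kr W^*$, so it
attains the infimum. Hence $P_3=Q^{-1}$.
\end{proof}

In the strictly positive case, $Q$ is the stabilizing solution of the
algebraic Riccati equation in \cite[Section 5]{FtHK}. Thus we recover the
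formula $P_3=Q^{-1}$ found there.

\begin{remark}
In all cases our $F$ agrees with the function $F_0=\Phi^*\Theta$ of
\cite{FtHK}, up to a constant unitary factor on the right. In that
construction $T_R=T_\Phi^*T_\Phi$, the operator $T_\Phi^*$ is one-to-one, and
$T_\Theta$ is an isometry with $T_\Theta T_\Theta^*=I-P_\sM$. Here $P_\sM$ is
the orthogonal projection onto
\[
\sM=\{k\mid T_\Phi^*k\in\im W\}=(T_\Phi\kr W^*)^\perp.
\]
Apply Part 1 of the proof of Proposition~\ref{propmin} to \eqref{P3}, with
$T_\Phi$ in place of $L^{1/2}$. This gives $WP_3W^*=T_\Phi^*P_\sM T_\Phi$, so
by (i)
\[
T_FT_F^*=T_R-WP_3W^*=T_\Phi^*T_\Theta T_\Theta^*T_\Phi=T_{F_0}T_{F_0}^*.
\]
By \eqref{recT}, the first block columns $V$ and $V_0$ of $T_F$ and $T_{F_0}$
satisfy $VV^*=V_0V_0^*$. Both are one-to-one, the first because $r=\rank M$
and the second because $T_{F_0}=T_\Phi^*T_\Theta$. Hence $V=V_0\tau$, and so
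$F=F_0\tau$, for a unitary matrix $\tau$.
\end{remark}

\section{Example}\label{secex}

Let $G(z)=\begin{bmatrix}3&4z\end{bmatrix}$ and $K(z)=1+4z$. Here
$R(e^{it})=8-8\cos t$ vanishes at $t=0$, so the Riccati procedure of
\cite[Section 5]{FtHK} does not apply. A minimal realization is
\[
A=0,\quad C=1,\quad D_1=\begin{bmatrix}3&0\end{bmatrix},\quad
B_1=\begin{bmatrix}0&4\end{bmatrix},\quad D_2=1,\quad B_2=4,
\]
and
\[
M(Z)=\begin{bmatrix}8-Z&-4\\-4&Z\end{bmatrix}.
\]
This matrix is nonnegative only for $Z=4$. As in the proof of
Proposition~\ref{propLMI}, $M(4)\ge0$ implies $L\ge4WW^*$, so \eqref{pos}
holds. Factoring $M(4)$ gives $D_3=2$ and $B_3=-2$. Thus $F(z)=2-2z$ and
$\Upsilon=2$, and \eqref{defU} yields
\[
U=\begin{bmatrix}0&2/5&-1/5\\2/3&1/3&2/3\\0&4/5&-2/5\end{bmatrix},\qquad
X(z)=\frac1{15}\begin{bmatrix}5+4z\\12\end{bmatrix},\qquad
\Psi(z)=\frac1{15}\begin{bmatrix}10-2z\\-6\end{bmatrix}.
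\]
One checks directly that $GX=K$, $G\Psi=F$ and $\|X\|_\infty=\|X(1)\|=1$.

\end{document}
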